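# Twisted q-Yangians and quantum geodesic functions on orbifolds of any genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chekhov and Mazzocco showed that geodesic functions on an annulus with $n$ cone points of order two satisfy the semiclassical relations of the twisted $q$-Yangian $Y'_q(\mathfrak o_n)$. We extend their quadratic Poisson algebra to every surface with boundary and determine all relations among the corresponding geodesic functions. We then construct a skein algebra that quantizes this Poisson algebra together with the closed loops, and prove that it has a PBW basis. For the annulus, this skein algebra is $Y'_q(\mathfrak o_n)$ tensored with a polynomial ring. As a consequence, explicit quantum geodesic functions satisfy the quantum reflection equation with spectral parameter, for every value of $q$.

## 1. Previous results

On a disc with $n$ cone points of order two, the geodesic functions $G_{ij}=-\operatorname{tr}(M_iM_j)$ satisfy the Nelson–Regge relations [NR]. Their quantizations satisfy the relations of $U'_q(\mathfrak o_n)$ [C1, C2]. The same two papers quantize a finite set of $n^2$ simple geodesics on the annulus. The degenerate symplectic leaves that arise from the disc are studied in [CM2].

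The main theorem of Chekhov and Mazzocco [CM1] concerns the infinite family
$$G^{(k)}_{ij}=-\operatorname{tr}(M_iH^kM_jH^{-k})$$
on the annulus, where $H$ is the monodromy around the hole. These functions satisfy the relations of a quadratic Poisson algebra $\mathfrak D_n$, which is the semiclassical limit of the twisted $q$-Yangian of Molev, Ragoucy and Sorba [MRS].

That theorem is classical and concerns one surface. In the quantum part of [CM1], operators satisfying the reflection equation are assumed to exist. The sequel [CM3] on quantum geodesic functions explicitly leaves the case with spectral parameter for later work. Chekhov [C3] later realized the quantum relations by a different construction, using transport matrices of networks.

We remove both restrictions. To our knowledge, Theorems A–D below are new apart from the special cases just described.

## 2. Statement of results

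Let $\Sigma$ be a compact connected oriented surface with boundary, and let $P=\{p_1,\dots,p_n\}\subset\partial\Sigma$ with $n\ge1$. At each $p_i$, attach a small half-disc containing a cone point of order two. Call the resulting orbifold $\mathcal O$. The genus and the number of boundary components are arbitrary.

Let $\pi=\pi_1(\Sigma)$, and let $\tilde P$ be the preimage of $P$ in the universal cover $\tilde\Sigma$.

### 2.1. The classical theorem

Put
$$\mathfrak D(\Sigma,P)=\mathbb C[G_{ab}:a,b\in\tilde P]\big/\big(G_{ab}=G_{ba}=G_{ga,gb},\ \ G_{aa}=2\big),\qquad g\in\pi .$$
This is the polynomial ring on the nontrivial homotopy classes of unoriented arcs with ends in $P$.

Any $a,b,c,d\in\tilde P$ lie on the boundary of a disc in $\tilde\Sigma$. Parametrize that boundary clockwise by an interval, let $\epsilon$ be the sign function with $\epsilon(0)=0$, and set
$$\iota(a,b;c,d)=\epsilon(a-d)-\epsilon(b-d)-\epsilon(a-c)+\epsilon(b-c).$$
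Equivalently, take two copies of a path $c\to d$, with ends pushed slightly along the boundary in the two directions. Then $\iota$ is the signed number of their crossings with a path $a\to b$, where a crossing from the left of $a\to b$ to its right counts $+1$. So $\iota$ is independent of choices. Up to normalization it is Labourie's linking number [La].

Suppose $\mathcal O$ has a hyperbolic structure with geodesic boundary. Let $M_a\in SL_2(\mathbb R)$ be the holonomy around the cone point at $a\in\tilde P$, with signs chosen so that all $M_a$ are conjugate. Then $-\operatorname{tr}(M_aM_b)$ is the geodesic function of the arc from $a$ to $b$.

**Theorem A.**

(i) The finite sum
$$\{G_{ab},G_{cd}\}=\sum_{g\in\pi}\iota(a,b;gc,gd)\,\big(G_{a,gc}G_{b,gd}-G_{a,gd}G_{b,gc}\big)\tag{1}$$
defines a Poisson bracket on $\mathfrak D(\Sigma,P)$.

(ii) If $\mathcal O$ is hyperbolic, then $G_{ab}\mapsto-\operatorname{tr}(M_aM_b)$ is a Poisson map to functions on its Teichmüller space with Goldman's bracket. The kernel is the radical of the ideal $\mathcal J$ generated by

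- the $4\times4$ minors of the matrix $G=(G_{ab})$, and
- the differences $\det G_{gI,J}-\det G_{I,J}$ of $3\times3$ minors, for $g\in\pi$ and ordered triples $I,J$ in $\tilde P$.

For the annulus with $P$ on one boundary circle, $\tilde P=\mathbb Z$ and $G^{(k)}_{ij}=G_{i,j+kn}$. Then (1) is the bracket of $\mathfrak D_n$ in [CM1].

### 2.2. The skein algebra

Let $\Bbbk=\mathbb C[t][[h]]$ and
$$q=e^{-h},\quad \rho=q^{1-t},\quad z=q-q^{-1},\quad \delta=1+\frac{\rho^{-1}-\rho}{z},\quad \nu=1+q^{-1}\rho^{-1}.$$

Tangles are unoriented and framed by a normal vector field. The product $fg$ means $f$ on top of $g$. Free ends lie on a west–east line, with west called left, and have framing pointing north.

Let $\sigma$ be the crossing in which two points make a clockwise half-turn as the height increases. Let $\cup$ and $\cap$ be the cup and cap, and put $\tau=\sigma^{-1}$ and $e=\cup\cap$. A subscript $p$ refers to strands $p,p+1$, counted from the left. The Kauffman category $\mathcal K$ is defined by the local relations
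$$\sigma-\tau=z(1-e),\qquad \cap\sigma=\rho\,\cap,\qquad\sigma\cup=\rho\,\cup,\qquad \cap\cup=\delta.\tag{K}$$

Now consider tangles in $\Sigma\times[0,1]$ that may end, at distinct heights, on the *poles* $\{p_i\}\times(0,1)$. Ends may slide along the poles. Draw a neighbourhood of $p_i$ with $\partial\Sigma$ on the west, and require the framing at each end to point north. Let $x_i$ be the tangle in which a new leftmost strand comes out of the $i$-th pole. Impose the local relations
$$\sigma\,x_ix_i=q\,x_ix_i-z\,\cup,\qquad \cap\,x_ix_i=\nu.\tag{P}$$

Let $\mathcal S=\mathcal S(\Sigma,P)$ be the $\Bbbk$-span of isotopy classes of tangles with all ends on poles, modulo (K) and (P). It is an algebra under stacking.

Present $\Sigma$ as a disc $D\supset P$ with $r$ bands, so that $\pi$ is free on the bands. Let $\mathcal C$ be the set of nontrivial homotopy classes of unoriented loops and of unoriented arcs with ends in $P$. Fix a total order on $\mathcal C$. For each $\gamma\in\mathcal C$, choose any one-component tangle $\hat\gamma$ representing it that runs through the bands according to a reduced word (cyclically reduced, for a loop).

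**Theorem B.** The ordered monomials in the $\hat\gamma$ form a $\Bbbk$-basis of $\mathcal S$, and $\mathcal S/h\mathcal S$ is the commutative polynomial ring $\mathbb C[t][\mathcal C]$. Under the bracket $h^{-1}[\ ,\ ]$, the arcs generate the Poisson subalgebra $\mathfrak D(\Sigma,P)$ with bracket (1).

### 2.3. The annulus

In the convention of [CM1], $Y'_q(\mathfrak o_n)$ is generated by the entries of $S(\lambda)=\sum_{k\ge0}S^{(k)}\lambda^{-k}$, with $S^{(0)}$ upper unitriangular. The defining relation is
$$R(\lambda,\mu)S_1(\lambda)R(\lambda^{-1},\mu)^{t_1}S_2(\mu)=S_2(\mu)R(\lambda^{-1},\mu)^{t_1}S_1(\lambda)R(\lambda,\mu),\tag{RE}$$
where $t_1$ is transposition in the first factor and
$$\begin{aligned}R(\lambda,\mu)={}&(\lambda-\mu)\sum_{i\ne j}E_{ii}\otimes E_{jj}+(q^{-1}\lambda-q\mu)\sum_iE_{ii}\otimes E_{ii}\\&-z\lambda\sum_{i<j}E_{ij}\otimes E_{ji}-z\mu\sum_{i>j}E_{ij}\otimes E_{ji}.\end{aligned}$$

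Let $\Sigma$ be a round annulus, with $p_1,\dots,p_n$ placed from south to north on the western part of the outer boundary. Free ends lie between these points and the hole. Let $X$ be the tangle traced by the rightmost framed point under one full counterclockwise rigid rotation about the hole. Define
$$\mathcal A_{ij}=\begin{cases}\cap\,x_ix_j&i<j,\\1&i=j,\\0&i>j,\end{cases}\qquad\quad \mathcal G_{ij}(\lambda)=\mathcal A_{ij}+\sum_{k\ge1}\lambda^{-k}\,\cap x_iX^kx_j .$$
Let $\omega_k$ be the chosen lift of the loop that winds $k$ times around the hole.

**Theorem C.** For the annulus, $S(\lambda)\mapsto\mathcal G(\lambda)$ defines an isomorphism of $\Bbbk$-algebras
$$Y'_q(\mathfrak o_n)\otimes\Bbbk[\omega_1,\omega_2,\dots]\ \cong\ \mathcal S(\Sigma,P).$$

### 2.4. Quantum geodesic functions

Let $\mathrm{KB}(\mathcal O)$ be the Kauffman bracket skein algebra over $\mathbb Z[A^{\pm1}]$ of $\mathcal O$ minus its cone points, modulo the small loops around the cone points. We normalize $A$ so that the clockwise crossing is $s=A+A^{-1}e$. This is the standard quantization of the algebra of geodesic functions.

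**Theorem D.** For every $(\Sigma,P)$, doubling the strands gives an algebra homomorphism
$$\Phi:\mathcal S\to \mathrm{KB}(\mathcal O)\otimes_{\mathbb Z[A^{\pm1}]}\mathbb C[[h]],\qquad t\mapsto3,\quad A=-e^{-h/4}.$$
It sends an arc from $a$ to $b$ to a single framed knot in the homotopy class of $M_aM_b$.

For the annulus, the coefficients of $\Phi(\mathcal G(\lambda))$ quantize the functions $G^{(k)}_{ij}$, and $\Phi(\mathcal G(\lambda))$ satisfies (RE) with $q=A^4$. This identity holds over $\mathbb Z[A^{\pm1}]$, and hence for every $A\in\mathbb C^\times$.

**Scope.** Since $q$ and $\rho$ are algebraically independent, the basis of Theorem B and the isomorphism of Theorem C also hold over $\mathbb Q(q,\rho)$. We do not claim them for all numerical $q,\rho$. For a general surface, our quantization includes the closed loops, and we do not claim that the arcs alone generate a flat deformation of $\mathfrak D(\Sigma,P)$.

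**Related ideas.** Skein quantization is due to Turaev [T2]. The Kauffman skein module without poles was computed by Lieberum [Li]. Kauffman bracket algebras with arcs appear in [Mu, RY]. Relation (P) is a symmetric analogue of the Clifford relation in [MS], which is connected with Wenzl's action of $U'_q(\mathfrak o_n)$ on spinors [W]. The form of Theorem C resembles the centralizer construction of [MO].

## 3. The basis theorem

Call a tangle *standard* if it meets each thickened band in parallel strands. Its *weight* is the number of these strands plus the number of its ends.

Fix an identification of $D\times[0,1]$ with a standard ball. The part of a standard tangle in this ball is then an element of $\operatorname{Hom}_{\mathcal K}(m,0)$. Its $m$ ends form $n+2r$ consecutive blocks, one for each pole and two for each band. Isotopic standard tangles are related by isotopies in the ball and by sliding crossings, cups and caps through the bands.

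### 3.1. Spanning

Let $F_\ell\subset\mathcal S$ be the span of the standard tangles of weight at most $\ell$. It is finitely generated, because $\operatorname{Hom}_{\mathcal K}(m,0)$ is spanned by one tangle for each perfect matching.

Modulo $hF_\ell$, relations (K) and (P) allow us to

- change crossings and framings in the ball;
- exchange adjacent ends on a pole;
- replace a trivial loop in the ball by $t$ and a trivial arc in the ball by $2$.

Sliding crossings through a band then permutes the strands in that band. If a component leaves a band and immediately returns through the same end, we can make that piece a cap and slide it through. This lowers the weight.

So modulo $hF_\ell$ all words can be reduced, and two tangles with the same reduced words are equal. Hence $F_\ell$ is the sum of $hF_\ell$ and the span of the ordered monomials of weight at most $\ell$. Since $h$ lies in the Jacobson radical of $\Bbbk$, Nakayama's lemma shows that these monomials span $F_\ell$. The same moves show that $\mathcal S/h\mathcal S$ is commutative.

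### 3.2. A classical lemma

An arc class is a triple $(i,w,j)\sim(j,w^{-1},i)$ with $w\in\pi$. Given a homomorphism $H:\pi\to SO_N(\mathbb C)$ and vectors $\xi_1,\dots,\xi_n\in\mathbb C^N$, put
$$f_\gamma=\langle\xi_i,H_w\xi_j\rangle\ \text{ for an arc }(i,w,j),\qquad f_\gamma=\operatorname{tr}H_w\ \text{ for a loop }w.$$

**Lemma 1.** Let $\mathcal C_0\subset\mathcal C$ be finite. For large $N$, the functions $f_\gamma$ with $\gamma\in\mathcal C_0$ are algebraically independent on the locus where all $\langle\xi_i,\xi_i\rangle=2$.

*Proof.* First let the $\xi_i$ be arbitrary. Consider the map to $\mathbb C^{\mathcal C_0}\times\mathbb C^n$ whose coordinates are $f_\gamma$ for arcs, $f_\gamma-N$ for loops, and the $\langle\xi_i,\xi_i\rangle$. The closure $Z_N$ of its image is irreducible and contains $0$. Taking direct sums gives $Z_N+Z_{N'}\subset Z_{N+N'}$.

So the $Z_N$ increase and stabilize at a variety $Z$ with $Z+Z\subset Z$. If $y\in Z$, then $\mathbb Ny\subset Z$ and hence $\mathbb Cy\subset Z$. Thus $Z$ is a linear subspace. We show that no nontrivial linear relation holds on it.

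By homogeneity in the $\xi_i$, a linear relation splits into one relation for the loops and one for each pair $\{i,j\}$. Free groups are conjugacy separable [LS, §I.4]. So there is a finite quotient $Q$ of $\pi$ in which the finitely many elements $1,w^{\pm1}$ involved stay distinct, and nonconjugate ones stay nonconjugate. For any $Q$-module $E$, the module $E\oplus E^*$ is special orthogonal.

The loop relation gives $\sum c_w\big(\chi(w)+\chi(w^{-1})-2\chi(1)\big)=0$ for all characters $\chi$ of $Q$, and hence for all class functions. So all $c_w=0$.

For the arcs, take $E$ to be the regular module. In $\mathbb C[Q]$ we get $\sum c_ww=0$ if $i\neq j$, and $\sum c_w(w+w^{-1})=0$ if $i=j$. Again all $c_w=0$.

Hence the image has dimension $|\mathcal C_0|+n$ for large $N$. A generic tuple $(\xi_i)$ arises from one with all norms $2$ by $n$ rescalings. So the image of the norm-$2$ locus has dimension $|\mathcal C_0|$. ∎

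### 3.3. Linear independence

We use the following standard facts [FRT, T1]. For $N\ge3$ there is a monoidal functor from $\mathcal K|_{t=N}$ to $U_h(\mathfrak{so}_N)$-modules, sending a strand to $V=\mathbb C^N[[h]]$. Modulo $h$, the crossing $\sigma$ is the flip and $\cap$ is the symmetric form. The highest and lowest weight vectors, suitably scaled and labelled $\xi_\pm$, satisfy
$$\sigma(\xi_\pm\otimes\xi_\pm)=q\,\xi_\pm\otimes\xi_\pm,\qquad \sigma(\xi_+\otimes\xi_-)=q^{-1}\xi_-\otimes\xi_+,$$
$$\cap(\xi_\pm\otimes\xi_\pm)=0,\qquad\cap(\xi_-\otimes\xi_+)=1.$$

By (K), these formulas imply
$$\sigma(\xi_-\otimes\xi_+)=q\,\xi_+\otimes\xi_-+z\,\xi_-\otimes\xi_+-z\cup,\qquad \cap(\xi_+\otimes\xi_-)=q^{-1}\rho^{-1}.$$
Therefore $\xi=\xi_++\xi_-$ satisfies
$$\sigma(\xi\otimes\xi)=q\,\xi\otimes\xi-z\cup,\qquad\cap(\xi\otimes\xi)=\nu.\tag2$$

Fix $y_1,\dots,y_n,y'_1,\dots,y'_r\in U_h(\mathfrak{so}_N)$. The ball part of a standard tangle gives a linear form on $V^{\otimes m}$. Evaluate it on the following tensor.

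- In the block of pole $i$, with $m_i$ ends, insert $y_i\cdot\xi^{\otimes m_i}$.
- In the two blocks of band $j$, with $k$ strands, insert $(y'_j\otimes1)\cup^{(k)}$. Here $\cup^{(k)}\in V^{\otimes k}\otimes V^{\otimes k}$ consists of $k$ nested cups.

Morphisms of $\mathcal K$ commute with $y_j'$ and slide along nested cups, so the result is an isotopy invariant. It respects (K). It respects (P) by (2), since morphisms also commute with $y_i$. We obtain a linear map $\mathcal S\to\mathbb C[[h]]$ with $t\mapsto N$.

At $h=0$ we may insert elements of $SO_N$ in place of the $y_i$ and $y'_j$. A monomial $\hat\gamma_1\cdots\hat\gamma_k$ then gives the function $f_{\gamma_1}\cdots f_{\gamma_k}$ on $SO_N^{\,n+r}$. Here the $\xi_i$ range over the orbit of $\xi$, which is the whole quadric of norm $2$. Modulo $h$, our linear maps compute all derivatives of this function at the identity.

Suppose that a finite combination $\sum c_\mu\mu$ of distinct ordered monomials vanishes, with coefficients not all zero. Write $c_\mu=h^k\bar c_\mu(t)+O(h^{k+1})$, with some polynomial $\bar c_\mu$ nonzero. Apply the linear maps above, divide by $h^k$ and set $h=0$. Since $SO_N$ is connected, we get $\sum\bar c_\mu(N)f_\mu=0$, where $f_\mu$ is the corresponding monomial in the $f_\gamma$.

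By Lemma 1, every $\bar c_\mu(N)$ vanishes for all large $N$. This is a contradiction, so the ordered monomials form a basis.

## 4. The Poisson bracket

By §3, $h^{-1}[\ ,\ ]$ induces a Poisson bracket on $\mathcal S/h\mathcal S=\mathbb C[t][\mathcal C]$. We compute it on arcs.

Let $\gamma,\gamma'$ be oriented arcs in general position, with lifts $a\to b$ and $c\to d$. Pass from $\hat\gamma\hat\gamma'$ to $\hat\gamma'\hat\gamma$ by moving $\hat\gamma'$ upwards through $\hat\gamma$. The commutator is a sum of local differences, one for each crossing of $\gamma$ with $\gamma'$ and one for each pair of their ends at the same pole.

These events correspond bijectively to the intersections, including common ends, of the lift $a\to b$ with the translates $c'\to d'$, where $c'=gc$ and $d'=gd$. Put
$$\Delta=G_{ac'}G_{bd'}-G_{ad'}G_{bc'}.$$
We work modulo $h^2$, where $z\equiv-2h$ and $q-1\equiv-h$.

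*Interior crossing.* Suppose $\gamma'$ crosses $\gamma$ from left to right. Tilt both strands upwards along their orientations. The crossing with $\gamma$ on top is then $\sigma$, so the difference is $\sigma-\tau\equiv2h(e-1)$. The smoothing $1$ gives $G_{ad'}G_{bc'}$ and the smoothing $e$ gives $G_{ac'}G_{bd'}$. The contribution is $2h\Delta$.

*Common end.* Suppose $a=c'$ and $\gamma'$ leaves the pole to the right of $\gamma$. If the local tangle with $\gamma'$ on top is $x_ix_i$, then the one with $\gamma$ on top is $\sigma x_ix_i$. By (P), the difference is
$$(q-1)x_ix_i-z\cup\equiv h(2\cup-x_ix_i).$$
The contribution is $h(2G_{bd'}-G_{ab}G_{ad'})=h\Delta$.

Reversing either arc changes the sign of $\Delta$ and of the local contribution to $\iota$, so these two cases cover all others. Summing gives (1). This proves Theorem B and Theorem A(i). ∎

## 5. Proof of Theorem C

### 5.1. The reflection equation in Hecke form

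For an array $F=(F_{ij})$, put
$$(TF)_{ij}=\begin{cases}F_{ji}&i>j,\\ qF_{ii}&i=j,\\ F_{ji}+zF_{ij}&i<j.\end{cases}$$
On arrays with more indices, let $T_p$ act on indices $p,p+1$. The $T_p$ satisfy the braid relations and $T-T^{-1}=z$. Juxtaposition of arrays multiplies entries and concatenates indices, as in $(FF')_{ijkl}=F_{ij}F'_{kl}$.

Put
$$u=\lambda^{-1},\qquad v=\mu^{-1},\qquad \alpha=\frac{v}{u-v},\qquad\beta=\frac{uv}{1-uv}.$$
We work with power series in $u,v$, and invert the non-zero-divisors $u$, $v$ and $u-v$ when convenient.

The matrix $\check R=\mathrm{flip}\circ R$ is symmetric and equals $\lambda T^{-1}-\mu T$. So
$$\check R(\lambda,\mu)=(\lambda-\mu)(T+z\alpha),\qquad \check R(\lambda^{-1},\mu)=(\lambda^{-1}-\mu)(T+z\beta).$$
Up to these scalar factors, the entry of (RE) in row $(i,k)$ and column $(j,l)$ is the $(k,i,j,l)$ entry of
$$(T_1+z\alpha)(T_2+z\beta)\,S(\lambda)S(\mu)=(T_3+z\alpha)(T_2+z\beta)\,S(\mu)S(\lambda).\tag3$$

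We prove (3) for $S=\mathcal G$. Since $\mathcal S$ is free by Theorem B, we may work over the fraction field of $\Bbbk$. There $\rho$ is transcendental over $\mathbb Q(q)$. Hence $1+\rho^{-1}E$ is invertible for every square matrix $E$ over $\mathbb Q(q)$.

### 5.2. Relations near the poles

The identities in this subsection hold with any number of extra strands on the right. Let $x=(x_i)$ and $x^*=\cap_1x$. Every tangle $f$ without ends on poles satisfies $xf=(1\otimes f)x$ and commutes with $\mathcal A$.

For $i>j$, an isotopy gives $\sigma x_ix_j=x_jx_i$. Together with (K) and (P), this yields
$$\sigma\,xx=T\,xx-z\cup\mathcal A,\qquad \Gamma:=\cap\,xx=(1+\rho^{-1}T^{-1})\mathcal A.\tag4$$
Since $\tau=\sigma-z+ze$, it follows that
$$\tau\,xx=T^{-1}xx+z\rho^{-1}\cup T^{-1}\mathcal A.$$

Apply the isotopy identity $\cap_1\sigma_2=\cap_2\tau_1$ to $xxx$. We get
$$T_2\,\Gamma x-z\,x\mathcal A=T_1^{-1}\,x\Gamma+z\rho^{-1}T_1^{-1}\mathcal Ax .$$
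Substituting for $\Gamma$ turns this into
$$\big(1+\rho^{-1}(T_1T_2T_1)^{-1}\big)\,(T_2\,\mathcal Ax-T_1\,x\mathcal A)=0.$$
Therefore
$$T_2\,\mathcal Ax=T_1\,x\mathcal A.\tag5$$

Next, $x^*x^*=\cap_1\cap_2xx$, $\ xx^*=\cap_2xx$ and $x^*\cup=x$. The isotopy identities $\cap_1\cap_2\sigma_3=\cap_1\cap_2\sigma_1$ and $\cap_2\sigma_1=\cap_1\tau_2$, combined with (4), give
$$T\,x^*x^*=x^*x^*\sigma+z\mathcal A\cap,\qquad T\,xx^*=x^*\tau x+z\mathcal A,\qquad xx^*=x^*ex.\tag6$$

### 5.3. Reduction to an identity without poles

Let $f,g$ be functions of $X$, always acting on the rightmost strand. Define a two-index array and a four-index array by
$$[f]=x^*fx=\cap f\,xx=x^*x^*f\cup,\qquad \{f\}=x^*f\mathcal Ax .$$
From (5) and (6) we obtain
$$T_2\,\mathcal A[f]=T_1\{f\},\qquad T_2\,[f]\mathcal A=T_3\{f\},\tag7$$
$$(T_2+z\beta)[f][g]=x^*x^*\,fCg\,xx+z\{fg\},\qquad C:=\tau+z\beta e.\tag8$$

Taking $f=1$ in (7) gives $T_3T_2\,\mathcal A\Gamma=T_1T_2\,\Gamma\mathcal A$. By (4) and the braid relations, this says
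$$(1+\rho^{-1}T_2^{-1})(T_3T_2-T_1T_2)\,\mathcal{AA}=0.$$
Therefore
$$T_1T_2\,\mathcal{AA}=T_3T_2\,\mathcal{AA}.\tag9$$

Put $Y=uX/(1-uX)$ and $Y'=vX/(1-vX)$. Then
$$\mathcal G(\lambda)=\mathcal A+[Y],\qquad\mathcal G(\mu)=\mathcal A+[Y'],\qquad YY'=\alpha Y-(1+\alpha)Y'.$$

Let $\dagger$ be the anti-involution on tangles without ends on poles given by a half-turn about the west–east axis, followed by negating the framing. It fixes $\sigma$ and $X$ and exchanges $\cup$ and $\cap$. Extend it to matrices by also transposing. For a $2\times2$ matrix $\mathsf F$ of such tangles, write
$$\langle\mathsf F\rangle=\begin{pmatrix}x^*x^*&\mathcal A\end{pmatrix}\mathsf F\begin{pmatrix}xx\\ \mathcal A\end{pmatrix},\qquad\text{and put}\qquad \mathsf K=\begin{pmatrix}YCY'&z\beta\,Y\cup\\ z\beta\,\cap Y'&z\beta\end{pmatrix}.$$
Expanding with (7) and (8) gives
$$\begin{aligned}
(T_2+z\beta)\,\mathcal G(\lambda)\mathcal G(\mu)&=T_2\mathcal{AA}+(T_3+z\alpha)\{Y\}+(T_1^{-1}-z\alpha)\{Y'\}+\langle\mathsf K\rangle,\\
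(T_2+z\beta)\,\mathcal G(\mu)\mathcal G(\lambda)&=T_2\mathcal{AA}+(T_1+z\alpha)\{Y\}+(T_3^{-1}-z\alpha)\{Y'\}+\langle\mathsf K^\dagger\rangle.
\end{aligned}$$

Apply $T_1+z\alpha$ to the first line and $T_3+z\alpha$ to the second, and compare term by term.

- The first terms agree by (9).
- The second terms agree because $T_1T_3=T_3T_1$.
- The third terms agree because $(T+z\alpha)(T^{-1}-z\alpha)=1-z^2\alpha(1+\alpha)$ is a scalar.

For the last terms, note that (4) gives $T\mathcal A=\rho\Gamma+(z-\rho)\mathcal A$, where $\Gamma=\cap xx=x^*x^*\cup$. Put
$$B=\sigma+z\alpha,\qquad \kappa=z(1+\alpha)-\rho,\qquad \mathsf M=\begin{pmatrix}B&\rho\,\cup\\ z\,\cap&\kappa\end{pmatrix}.$$
Then (4) and (6) give
$$(T_1+z\alpha)\langle\mathsf F\rangle=\langle\mathsf{MF}\rangle,\qquad (T_3+z\alpha)\langle\mathsf F\rangle=\langle\mathsf{FM}^\dagger\rangle.$$
So (3) follows from the next lemma.

### 5.4. The key identity

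**Lemma 2.** The matrix
$$\mathsf{MK}=\begin{pmatrix}(BYC+z\beta\rho\,e)Y'&z\beta\,(BY+\rho)\cup\\ z\cap(YC+\beta\kappa)Y'&z^2\beta\,\cap Y\cup+z\beta\kappa\end{pmatrix}$$
is fixed by $\dagger$.

*Proof.* A full rigid rotation of the annulus commutes with every tangle without ends on poles. On zero strands it is $1$, and on two strands it is $X\tau X\tau$. With $Z=\tau X\tau$, it follows that
$$XZ=ZX,\qquad Z^{-1}\cup=X\cup,\qquad \tau X\cup=\rho X^{-1}\cup.\tag{10}$$

Let $W=(Y')^{-1}=v^{-1}X^{-1}-1$. We have
$$X^{-1}\sigma=\tau Z^{-1},\qquad \alpha WY=1+\alpha+Y,\qquad z-\sigma=ze-\tau .$$
Therefore
$$WBY=v^{-1}\tau YZ^{-1}-\tau Y+z\,eY+z(1+\alpha).\tag{11}$$

Compose (11) with $\cup$, using (10), $YX=u^{-1}Y-X$ and $(uv)^{-1}-1=\beta^{-1}$. This gives
$$WBY\cup=\beta^{-1}CY\cup-v^{-1}\tau X\cup+z(1+\alpha)\cup .$$
By (10) we also have $\rho W\cup=v^{-1}\tau X\cup-\rho\,\cup$. Adding the two equations gives
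$$\beta\,W(BY+\rho)\cup=(CY+\beta\kappa)\cup.\tag{12}$$
After multiplication by $zY'$ on the left, (12) says that $\dagger$ exchanges the two off-diagonal entries. The lower right entry is visibly fixed.

Since $W$ is invertible and fixed by $\dagger$, we may test the upper left entry after multiplying it by $W$ on both sides. By (11) and (12), the result is
$$\begin{aligned}
WBY\tau+z\beta\,W(BY+\rho)e={}&v^{-1}\tau YZ^{-1}\tau-\tau Y\tau+z(eY\tau+\tau Ye)\\&+z(1+\alpha)\tau+z^2\beta\,eYe+z\beta\kappa\,e .
\end{aligned}$$
This is fixed by $\dagger$, because $Z^\dagger=Z$ and $Z$ commutes with $Y$. ∎

### 5.5. Bijectivity

Each $\omega_k$ can be pushed into a collar of the inner boundary, so it is central. Together with (3), this shows that the homomorphism of Theorem C exists.

Its generators map to lifts $\hat\gamma$ of the kind allowed in Theorem B, exactly one for each $\gamma\in\mathcal C$. So it sends the ordered monomials to a basis. It remains to show that ordered monomials span $Y'_q(\mathfrak o_n)$ over $\Bbbk$.

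The terms of (3) that involve $\alpha$ combine into
$$z(T_2+z\beta)\,v\,\frac{S(\lambda)S(\mu)-S(\mu)S(\lambda)}{u-v},$$
which is a power series in $u,v$. Also $T$ is the flip modulo $h$. Give the entries of $S^{(k)}$ level $k$. The coefficient of $u^kv^l$ in (3) then expresses each commutator of generators of levels $k$ and $l$ as $h$ times a combination of words of length at most $2$ and total level at most $k+l$.

The span of the words of length and total level at most $\ell$ is a finitely generated $\Bbbk$-module. By the previous paragraph and Nakayama's lemma, it is spanned by ordered monomials. This proves Theorem C. ∎

## 6. Geodesic functions

### 6.1. Proof of Theorem D

Set $t=3$. Then $q=A^4$, $\rho=A^{-8}$, $\delta=A^4+1+A^{-4}$ and $\nu=1+q$.

Regard each strand as a thin ribbon normal to its framing. Replace it by the two edges of the ribbon, carrying the Jones–Wenzl idempotent $1+e/(A^2+A^{-2})$. Write $\hat\cup=\cup_2\cup$ and $\hat\cap=\cap\cap_2$ for the doubled cup and cap, with idempotents understood. Between idempotents, the doubled crossing expands as
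$$\hat\sigma=s_2s_1s_3s_2=A^4+(A^2+A^{-2})\,e_2+A^{-4}\,\hat\cup\hat\cap .\tag{13}$$
Its inverse is obtained by $A\mapsto A^{-1}$. The doubled curls have values $A^{\pm8}$ and the doubled circle has value $\delta$. So doubling respects (K), as observed by Yamada [Y].

Near a cone point, let $L$ be the tangle traced by the leftmost framed point under one full clockwise rigid rotation about the cone point. As in (10), we have $\cap LsLs=\cap$, so
$$\cap LsL=\cap s^{-1}=-A^3\cap.$$
Moreover $\cap L\cup=0$, because it is a framed small loop around the cone point. Substituting $s=A+A^{-1}e$ gives $\cap L^2=-A^2\cap$, that is, $L^2=-A^2$.

Close each doubled end by the hairpin $\eta=L\cup_1$ around its cone point. In other words, send $x_i$ to $\eta$. Since $\cap_1\eta=0$, the hairpin absorbs the idempotent. Also
$$\cap_2\,\eta\eta=L^2\cup=-A^2\cup.$$
Hence $\hat\cap\,\eta\eta=1+A^4=\nu$. By (13),
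$$\hat\sigma\,\eta\eta=q\,\eta\eta-(1+q)\hat\cup+q^{-1}(1+q)\hat\cup=q\,\eta\eta-z\,\hat\cup .$$
So (P) holds and $\Phi$ is well defined. It clearly respects stacking.

On an arc, the idempotent is absorbed by a hairpin, so the image is a single framed knot. Orient it as the boundary of the ribbon. The local picture is the same at both ends, so the knot encircles both cone points in the same sense. Its homotopy class is therefore that of $M_aM_b$.

For the annulus, Theorem C shows that $\Phi(\mathcal G(\lambda))$ satisfies (RE) over $\mathbb C[[h]]$. Its coefficients are defined over $\mathbb Z[A^{\pm1}]$. By [Pr], $\mathrm{KB}(\mathcal O)$ is free over this ring, with basis the multicurves having no trivial component and no small loop around a cone point. So $\mathrm{KB}(\mathcal O)$ embeds in its extension to $\mathbb C[[h]]$, and (RE) already holds over $\mathbb Z[A^{\pm1}]$. ∎

### 6.2. Proof of Theorem A(ii)

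At $A=-1$, the map $\gamma\mapsto-\operatorname{tr}\gamma$ is a homomorphism from the Kauffman bracket algebra to functions of $SL_2$-representations. It takes $h^{-1}[\ ,\ ]$ to Goldman's bracket [Go], up to a universal nonzero constant [BFK, T2]. We normalize this constant to be $1$, which agrees with [CM1]. Reducing $\Phi$ modulo $h$ and using Theorem B shows that $G_{ab}\mapsto-\operatorname{tr}(M_aM_b)$ is Poisson.

To find the kernel, let
$$\mathcal R=\{(M_1,\dots,M_n,H_1,\dots,H_r)\in SL_2(\mathbb C)^{n+r}:\operatorname{tr}M_i=0\}.$$
This variety is smooth and irreducible. The lifted holonomies of hyperbolic structures with geodesic boundary form a nonempty open set of its real points, so they are Zariski dense. The kernel is therefore the ideal of polynomials that vanish on the image of $\mathcal R$.

Give $\mathfrak{sl}_2$ the form $-\operatorname{tr}(MM')$. The traceless elements of $SL_2$ are exactly the vectors of norm $2$, and $SL_2(\mathbb C)\to SO_3(\mathbb C)$ is onto. Since $\pi$ is free, every homomorphism $\pi\to SO_3(\mathbb C)$ lifts. So the image of $\mathcal R$ consists of the Gram matrices of families of norm-$2$ vectors in $\mathbb C^3$, indexed by $\tilde P$, that are equivariant under some such homomorphism. All of these are zeros of $\mathcal J$.

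Conversely, a zero of $\mathcal J$ defines a $\pi$-invariant symmetric form on the vector space with basis $\tilde P$. The quotient $E$ by the radical of this form has dimension at most $3$.

If $\dim E=3$, then $\det G_{gI,J}=\det(g|_E)\det G_{I,J}$, and some $3\times3$ minor is nonzero. So $\pi$ acts with determinant $1$.

If $\dim E<3$, add an orthogonal line on which $g$ acts by $\det(g|_E)$, and a trivial line if needed.

In both cases the zero lies in the image of $\mathcal R$. The Nullstellensatz holds for countably generated $\mathbb C$-algebras, so the kernel is $\sqrt{\mathcal J}$. ∎
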